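\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}_G}
\newcommand{\Rep}{\mathcal{R}_G}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\rb}{\overline{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dz}{\tfrac{d}{d\lambda}\big|_{0}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
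\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{Stated character varieties from the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 53D17}

\begin{abstract}
Korinman attached to every marked surface an affine Poisson variety, its stated character variety, and described its behaviour under gluing and fusion. We give a short proof of his theorem, valid for every complex reductive group. The universal cover of a marked surface is a polygon, usually with infinitely many sides. A polygon carries a Poisson bracket given by a single formula, and we define the bracket of the surface by summing that formula over deck transformations. No graph or triangulation is chosen, so no invariance under moves has to be checked. The generalized Goldman formula is the same sum read on the surface. The triangular decomposition and the comparisons with earlier constructions follow from it.
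\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\par \textbf{Poisson brackets on moduli of flat bundles}
\vspace{2mm}

The moduli space of flat $G$-bundles on a closed oriented surface is symplectic, by Atiyah and Bott \cite{AB}. Goldman \cite{Go} expressed the bracket of two curve functions as a sum over the crossings of the curves. For bundles trivialized at some boundary points, Fock and Rosly \cite{FR} defined a Poisson structure from a ciliated graph and an $r$-matrix. Its quasi-Poisson counterpart is due to Alekseev, Kosmann-Schwarzbach and Meinrenken \cite{AKM}, and was extended and described through intersections of paths by Massuyeau and Turaev \cite{MT}, Li-Bland and \v{S}evera \cite{LBS, Se} and Nie \cite{Ni}. See \cite{BR} for recent computations of these brackets. Korinman \cite{K} recast the subject so that surfaces can be cut along arcs, as they can in the theory of stated skein algebras.

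Two things must be proved about such a bracket: it satisfies the Jacobi identity, and it depends only on the surface. The usual way to obtain the first is to decompose the surface, which makes the second a separate task. In \cite{K} the bracket is assembled from triangles. It is then identified with an intersection form on twisted groupoid homology, using Luna's slice theorem and invariance under moves of curves. The shortest treatment of the Fock--Rosly bracket known to us is Mouquin's \cite{Mo}. It derives the Jacobi identity from the Lu--Mouquin theory of mixed products, and the independence of the graph from the fact that any two skeleta are related by local moves. Here we obtain both properties at once, by unfolding the surface instead of cutting it.

\vspace{3mm}
\par \textbf{Marked surfaces and their character varieties}

\begin{definition}
A \textit{marked surface} $\bS=(\Sigma,\A)$ consists of a compact oriented surface and a finite set $\A$ of disjoint closed intervals in $\partial\Sigma$, the \textit{boundary arcs}. We also write $\A$ for their union. Identifying two boundary arcs $a\neq b$ so as to get an oriented surface gives a marked surface $\bS_{a\#b}$, in which $a$ and $b$ become the \textit{seam}. The \textit{bigon} $\mathbb{B}$ and the \textit{triangle} $\mathbb{T}$ are discs with two and three boundary arcs. Gluing two sides of a triangle to $a$ and $b$ gives the \textit{fusion} $\bS_{a\circledast b}$.
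\end{definition}

Let $G$ be a complex reductive group. Let $\Rep(\bS)$ be the affine scheme of functors $\rho$ from the fundamental groupoid $\Pi_1(\Sigma)$ to $G$ which send every path inside a boundary arc to $e$. A map $k:\Sigma\to G$ acts on functors by
$$(k\cdot\rho)(\alpha)=k(x)\rho(\alpha)k(y)^{-1}\qquad\text{for a path }\alpha:x\to y .$$
The \textit{stated character variety} $\X(\bS)$ is the spectrum of the algebra of functions on $\Rep(\bS)$ invariant under the gauge group $G^{\Sigma\setminus\A}$ of maps equal to $e$ on $\A$.

The maps which are constant on a boundary arc $a$ and equal to $e$ elsewhere form a copy $G_a$ of $G$. It acts on $\X(\bS)$, and we write $k\cdot_a\rho$ for this action. The coactions $\Delta_a^L$ and $\Delta_a^R$ of $\C[G]$ on $\C[\X(\bS)]$ are dual to $(k,\rho)\mapsto k\cdot_a\rho$ and $(\rho,k)\mapsto k^{-1}\cdot_a\rho$.

\begin{notations}
Fix an $\Ad$-invariant non-degenerate symmetric pairing $(\cdot,\cdot)$ on the Lie algebra $\g$. We use it to view tensors as multilinear forms, and $\tau\in\g^{\otimes2}$ is the pairing itself. Fix solutions $r^\pm=\tau\pm\rb$ of the classical Yang--Baxter equation with $\rb$ skew-symmetric. As in \cite{K} we take the standard ones \cite[Chapter 2]{CP}, where $\rb=\sum_{\theta>0}(e_\theta\otimes e_{-\theta}-e_{-\theta}\otimes e_\theta)$ for root vectors with $(e_\theta,e_{-\theta})=1$.

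Boundaries are oriented so that the surface lies on the right, that is, clockwise for a disc. Given a choice $\ori$ of orientations of the boundary arcs, let $\ori(a)=\pm1$ according as $a$ is oriented like the boundary or not, and put $\rb_a=\ori(a)\rb$ and $r_a=\tau+\rb_a$. In a linearly ordered set, $\sgn(x,y)$ equals $1$, $0$ or $-1$ when $x<y$, $x=y$ or $x>y$. Points of a boundary arc are always ordered by the boundary orientation.
\end{notations}

\vspace{1mm}
\par \textbf{Main results}
\vspace{2mm}

The following is \cite[Theorem 1.3]{K}. There $G$ is assumed to be \textit{standard}, meaning that curve functions generate the algebras of its character varieties. Our construction does not use this assumption.

\begin{theorem}\label{thm_main}
\begin{enumerate}
\item The algebra $\C[\X(\bS)]$ is finitely generated, and it is reduced if $\Sigma$ has no closed component. It has a Poisson bracket determined by $(\cdot,\cdot)$ and $\ori$. For abelian $G$ the bracket is independent of $\ori$.
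\item If $\A=\emptyset$, then $\X(\bS)$ is canonically the usual character variety, and the bracket of curve functions is given by Goldman's formula. Thus for standard $G$ the bracket is Goldman's.
\item If $\Sigma$ is connected of genus $g$ and $\A\neq\emptyset$, then $\X(\bS)\cong G^d$ with
$$d=\dim \mathrm{H}_1(\Sigma,\A;\C)=2g-2+|\A|+|\pi_0(\partial\Sigma)|,$$
and the bracket is the Fock--Rosly bracket of any skeleton of $\bS$.
\item For boundary arcs $a\neq b$, with $\sigma$ the flip of tensor factors, there is an exact sequence
$$0\to\C[\X(\bS_{a\#b})]\xrightarrow{\ i_{a\#b}\ }\C[\X(\bS)]\xrightarrow{\ \Delta_a^L-\sigma\circ\Delta_b^R\ }\C[G]\otimes\C[\X(\bS)].$$
The algebra morphism $i_{a\#b}$ is Poisson if the orientations of $a$ and $b$ agree on the seam. For four distinct boundary arcs, $i_{a\#b}\circ i_{c\#d}=i_{c\#d}\circ i_{a\#b}$.
\item If $a$, $b$ and the new boundary arc have the same sign, then $\X(\bS_{a\circledast b})$ is the Alekseev--Malkin fusion of $\X(\bS)$. If $\bS$ is connected with one boundary arc, then $\X(\bS)$ is the moduli space of \cite{AM1, AM2, AKM}, namely the fusion product \eqref{eq_AKM}.
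\item If $\Sigma$ is connected and $\A\neq\emptyset$, then $\X(\bS)$ is a $G^\A$-Poisson variety, and it is the twist by $\sum_a\rb_a$ of the quasi-Poisson variety of Li-Bland--\v{S}evera and Nie.
\end{enumerate}
\end{theorem}

The kernel in (4) is, by definition, $\mathrm{coHH}^0(\C[G],{}_a\C[\X(\bS)]_b)$.

\begin{corollary}[Triangular decomposition]\label{cor_triang}
Let $\Delta$ be a triangulation of $\bS$ with oriented edges, faces $F(\Delta)$ and inner edges $\mathring{\mathcal{E}}(\Delta)$. Then $\C[\X(\bS)]$ embeds as a Poisson algebra in $\bigotimes_{\mathbb{T}\in F(\Delta)}\C[\X(\mathbb{T})]$. Its image is the kernel of $\Delta^L-\sigma\circ\Delta^R$, where $\Delta^L$ and $\Delta^R$ are the coactions of $\C[G]^{\otimes\mathring{\mathcal{E}}(\Delta)}$ on the two sides of the inner edges.
\end{corollary}

We also recover the generalized Goldman formula \cite[Theorem 1.6]{K}. An \textit{arc} is a piecewise smooth path, not necessarily simple, which has its ends on $\A$ and otherwise avoids $\partial\Sigma$. A \textit{curve} is an arc or a loop in the interior. A curve $\alpha$ and a function $f\in\C[G]$, conjugation invariant if $\alpha$ is a loop, define the \textit{curve function} $f_\alpha(\rho)=f(\rho(\alpha))$. A point $v$ of $\alpha$ splits it as $\alpha^-\alpha^+$, and we define $X(v)\in\g$, which depends on $\rho$, by
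$$(X(v),\xi)=\dz\, f\big(\rho(\alpha^-)e^{\lambda\xi}\rho(\alpha^+)\big).$$
A second curve function $h_\beta$ gives vectors $Y(v)$ in the same way. Put $\eta=1$ at the initial end of an arc and $\eta=-1$ at its final end.

Call $(\alpha,\beta)$ \textit{admissible} if the two curves meet only in finitely many transverse interior crossings $v$. Crossings are counted as pairs of parameters and have signs $\varepsilon(v)$. We also call $(\alpha,\alpha)$ admissible, with no crossing, when $\alpha$ is an embedded arc.

\begin{theorem}[Generalized Goldman formula]\label{thm_goldman}
For an admissible pair of curves,
\begin{equation}\label{eq_goldman}
\{f_\alpha,h_\beta\}=2\sum_{v}\varepsilon(v)\big(X(v),Y(v)\big)+\sum_{a\in\A}\ \sum_{\substack{x\in\partial\alpha\cap a\\ y\in\partial\beta\cap a}}\eta(x)\eta(y)\big(\sgn(x,y)\,\tau+\rb_a\big)\big(X(x),Y(y)\big).
\end{equation}
\end{theorem}

The signs used in \cite{K} are $\varepsilon(x,y)=\eta(x)\eta(y)\sgn(x,y)$ and $\ori(x,y)=\ori(a)\sgn(x,y)$. So for $x\ne y$ the tensor in the second sum is $\varepsilon(x,y)\,r^{\ori(x,y)}$, and our bracket is the one of \cite{K}.

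\begin{remark}
As in \cite{K}, reducedness is not claimed for closed surfaces. The factor $2$ is also taken from \cite{K}: in the normalization of \cite{Go, LBS, Ni}, our pairing corresponds to $\frac12(\cdot,\cdot)$. Boundary arcs may share endpoints in \cite{K}. We shrink them first, which does not change $\X(\bS)$. This is needed for (4), since otherwise a bigon could glue up to a sphere. The description of tangent spaces in \cite[Theorem 1.5]{K} is a separate result, which we neither use nor reprove.
\end{remark}

Several ingredients come from earlier work. The bracket \eqref{eq_polygon} of a polygon is the Fock--Rosly bracket of a star-shaped graph, reduced at the centre. Brackets defined by linking numbers on the boundary of the universal cover go back to Labourie's swapping algebra \cite{La}; see also \cite{Su, BL}. Lemma \ref{lem_descent} is an algebraic form of two familiar operations: imposing periodicity on a local lattice Poisson algebra (for these algebras see \cite{DKVW}), and passing to the fixed points of a finite group of Poisson automorphisms \cite{FOR}. Gluing is viewed as fusion followed by reduction in \cite{LBS}, and our passage to closed surfaces is the usual reduction at the boundary holonomy \cite{AKM}. What we have not found in the literature is the use of the sum over deck transformations to construct the bracket of a marked surface and to prove its Jacobi identity. The construction uses only elementary surface topology, the existence of $r^\pm$, and the finite generation and exactness of invariants of reductive groups.

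\vspace{3mm}
\par \textbf{Plan of the paper}
\vspace{2mm}

Section \ref{sec_varieties} proves the parts of Theorem \ref{thm_main} which do not involve brackets. Section \ref{sec_poisson} constructs the bracket, proves Theorem \ref{thm_goldman}, and completes (1) and (2). Section \ref{sec_fusion} treats fusion and completes (4) and Corollary \ref{cor_triang}. Three short appendices compare \eqref{eq_goldman} with earlier definitions and complete (3), (5) and (6).

\section{Stated character varieties}\label{sec_varieties}

For any set $I$, a regular function on $G^I$ depends on finitely many coordinates. The formulas of this section hold for points with values in any commutative $\C$-algebra, so they are statements about schemes.

\subsection{Discrete models}

Let $W\subset\Sigma$ be a finite disjoint union of points, intervals and discs which contains $\A$ and meets every component of $\Sigma$. Assume that each component of $W$ contains at most one boundary arc. Let $V$ consist of one point in each component of $W$, taken on the boundary arc if there is one. The map $\Sigma/V\to\Sigma/W$ collapses a contractible subcomplex, so it is a homotopy equivalence. Van Kampen's theorem therefore gives
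$$M(\Sigma/W):=\Hom(\pi_1(\Sigma/W),G)=\Hom(\Pi_1(\Sigma,V),G),$$
where $\Pi_1(\Sigma,V)$ is the groupoid of paths with ends in $V$. The group $G^V$ acts on this scheme of finite type.

\begin{proposition}\label{prop_model}
Restriction of functors identifies $\C[\X(\bS)]$ with the invariants of $G^{V\setminus\A}$ in $\C[M(\Sigma/W)]$.
\end{proposition}

\begin{proof}
Join each $x\in\Sigma$ to $V$ by a path $p_x$, constant if $x\in V$ and contained in $\A$ if $x\in\A$. Let $U=\Sigma\setminus(\A\cup V)$. Send $\rho$ to its restriction $\rho_0$ and the family $u_x=\rho(p_x)$, noting that $u_x=e$ for $x\notin U$. This is an isomorphism $\Rep(\bS)\cong M(\Sigma/W)\times G^U$, with inverse given by
$$\rho(\alpha)=u_x\,\rho_0(p_x^{-1}\alpha p_y)\,u_y^{-1}\qquad\text{for }\alpha:x\to y.$$
The gauge group is $G^U\times G^{V\setminus\A}$. Its first factor fixes $\rho_0$ and acts on $u$ by left translation, so its invariants are the functions of $\rho_0$. The map $\rho\mapsto\rho_0$ is equivariant for the second factor.
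\end{proof}

It follows that $\C[\X(\bS)]$ is finitely generated and that disjoint unions go to tensor products. If $\Sigma$ has no closed component, then $\pi_1(\Sigma/W)$ is free and the algebra is reduced.

Let $\Sigma$ be connected. If $\A=\emptyset$, taking for $W$ a point gives $\X(\bS)=\Hom(\pi_1(\Sigma),G)\sslash G$. If $\A\neq\emptyset$, take $W=\A$. The space $\Sigma/\A$ has the homotopy type of a wedge of $d=\dim \mathrm{H}_1(\Sigma,\A;\C)=|\A|-\chi(\Sigma)$ circles. Hence
\begin{equation}\label{eq_marked}
\X(\bS)=\Hom(\Pi_1(\Sigma,V),G)\cong G^d ,
\end{equation}
and in this case the functions $f_\alpha$, with $\alpha$ an arc, generate $\C[\X(\bS)]$.

Finally, let $\bS\setminus c$ denote $\bS$ with the boundary arc $c$ erased. Using the same $W$ for both marked surfaces, we see that the inclusion $\Rep(\bS)\subset\Rep(\bS\setminus c)$ induces
\begin{equation}\label{eq_erase}
\C[\X(\bS\setminus c)]=\C[\X(\bS)]^{G_c}.
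\end{equation}

\subsection{The gluing formula}\label{sec_gluing}

Let $q:\Sigma\to\Sigma_{a\#b}$ be the projection. By van Kampen's theorem, each $\rho\in\Rep(\bS)$ equals $\rho'\circ q$ for a unique $\rho'\in\Rep(\bS_{a\#b})$: cut a path at the seam and multiply the values of $\rho$ on the pieces. The map $\rho\mapsto\rho'$ is equivariant when gauge transformations are extended by $e$ on the seam. The morphism $i_{a\#b}$ is the pull-back along it. Uniqueness of $\rho'$ gives $i_{a\#b}\circ i_{c\#d}=i_{c\#d}\circ i_{a\#b}$.

\begin{proposition}\label{prop_gluing}
The morphism $i_{a\#b}$ is injective. Its image is the algebra of invariants of the diagonal subgroup of $G_a\times G_b$, which is also the kernel of $\Delta^L_a-\sigma\circ\Delta^R_b$.
\end{proposition}

\begin{proof}
Let $W$ consist of $\A$ and a point in each unmarked component. Choose the points of $V$ on $a$ and $b$ with the same image under $q$. Then $\Sigma/W$ and $\Sigma_{a\#b}/q(W)$ are the same space, and $\rho\mapsto\rho'$ induces the identity of $M(\Sigma/W)$. The seam is a component of $q(W)$ without boundary arc. In Proposition \ref{prop_model} it contributes one more factor $G$, which acts as the diagonal of $G_a\times G_b$. This gives the injectivity and the image.

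A function $F$ lies in the kernel if and only if $F(k\cdot_a\rho)=F(k^{-1}\cdot_b\rho)$ for all $k$ and $\rho$. Replacing $\rho$ by $k\cdot_b\rho$ turns this into invariance under the diagonal.
\end{proof}

\section{Poisson structure}\label{sec_poisson}

We define the bracket for connected $\Sigma$, and take tensor products for disjoint unions. Until Subsection \ref{sec_unmarked} we assume $\A\neq\emptyset$.

\subsection{The case of a polygon}

Let $S$ be a non-empty linearly ordered set, possibly infinite, with a choice of $\rb_s=\pm\rb$ for each $s\in S$. We think of $S$ as the set of sides of a polygon. A function $F\in\C[G^S]$ has $\g$-valued gradients
$$(L_sF,\xi)=\dz F(\dots,e^{\lambda\xi}g_s,\dots),\qquad (R_sF,\xi)=\dz F(\dots,g_se^{\lambda\xi},\dots).$$
They vanish for all but finitely many $s$, and $L_sF=\Ad_{g_s}R_sF$.

Let $\mathcal{O}_S\subset\C[G^S]$ be the algebra of functions invariant under $(g_s)\mapsto(g_sk)$ for $k\in G$. Its elements satisfy $\sum_sR_sF=0$. Normalizing one coordinate to $e$ shows that $\Spec\mathcal{O}_S$ is the scheme of families $(g_{st})_{s,t\in S}$ with $g_{st}g_{tu}=g_{su}$, where $g_{st}=g_sg_t^{-1}$.

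\begin{lemma}\label{lem_polygon}
The following formula defines a Poisson bracket on $\mathcal{O}_S$:
\begin{equation}\label{eq_polygon}
\{F,H\}=\sum_{s}\rb_s(L_sF,L_sH)-\sum_{s,t}\sgn(s,t)\,(R_sF,R_tH).
\end{equation}
\end{lemma}

\begin{proof}
The formula is a skew-symmetric biderivation of $\C[G^S]$. It preserves $\mathcal{O}_S$, because for $F\in\mathcal{O}_S$ right translation by $k$ fixes $L_sF$ and applies $\Ad_k^{-1}$ to $R_sF$.

Suppose that a Lie algebra acts by derivations, and let $\Lambda=\sum\Lambda^{ij}x_i\otimes x_j$ be a skew-symmetric tensor in it. For the bracket $\sum\Lambda^{ij}(x_iF)(x_jH)$, the second derivatives in the Jacobiator pair up into commutators:
\begin{equation}\label{eq_jac}
\sum_{\circlearrowleft}\{F,\{H,K\}\}=\sum_{\circlearrowleft}\ \sum\Lambda^{ij}\Lambda^{kl}\,(x_iF)\,([x_j,x_k]H)\,(x_lK).
\end{equation}
So the Jacobiator is the action of the sum of the cyclic permutations of $[\Lambda_{12},\Lambda_{23}]$. For $\Lambda=\pm\rb$, the Yang--Baxter equation says that this sum is the invariant alternating tensor $\phi=[\tau_{12},\tau_{23}]$.

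Left and right translations commute, so the two sums in \eqref{eq_polygon} contribute separately to \eqref{eq_jac}. The derivations $(L_s\,\cdot\,,\xi)$ form an anti-representation of $\g$, so the first sum contributes
$$-\sum_s\phi(L_sF,L_sH,L_sK)=-\sum_s\phi(R_sF,R_sH,R_sK).$$
The derivations $(R_s\,\cdot\,,\xi)$ form a representation, so the second sum contributes
$$\sum_{s,t,u}\Big(\sgn(s,t)\sgn(t,u)+\sgn(t,u)\sgn(u,s)+\sgn(u,s)\sgn(s,t)\Big)\,\phi(R_sF,R_tH,R_uK).$$
The coefficient in parentheses is $0$ if $s=t=u$, and $-1$ in every other case. The Jacobiator is therefore $-\phi(\sum_sR_sF,\sum_tR_tH,\sum_uR_uK)$, which vanishes on $\mathcal{O}_S$.
\end{proof}

\subsection{The case of the universal cover}

Let $\widetilde\Sigma$ be the universal cover of $\Sigma$, with deck group $\pi$. Let $S$ be the set of lifts of the boundary arcs, and put $\rb_s=\rb_a$ when $s$ lies over $a$. Since $\Sigma$ is a thickened graph, $\widetilde\Sigma$ is a thickened tree, that is, a closed disc with a closed subset of its boundary circle removed. Cut this circle at a point outside the lifts and order it clockwise. This orders $S$.

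A functor on $\Pi_1(\widetilde\Sigma)$ which is trivial on the lifts has the form $\rho(x\to y)=g_xg_y^{-1}$, where $g:\widetilde\Sigma\to G$ takes a constant value $g_s$ on each $s\in S$. An arc $\alpha$ from $s$ to $t$ thus gives the function $f_\alpha=f(g_sg_t^{-1})$. These functions generate $\mathcal{O}_S$.

\begin{lemma}\label{lem_cover}
For admissible pairs of arcs in $(\widetilde\Sigma,S)$, the bracket \eqref{eq_polygon} satisfies \eqref{eq_goldman}.
\end{lemma}

\begin{proof}
Let $\alpha$ run from $x_0$ to $x_1$, and define $X\in\g$ by $(X,\xi)=\dz f(g_{x_0}e^{\lambda\xi}g_{x_1}^{-1})$. Then $X(v)=\Ad_{g_v}X$ at every point of $\alpha$, and
$$R_sf_\alpha=\sum_{x\in\partial\alpha\cap s}\eta(x)X,\qquad L_sf_\alpha=\sum_{x\in\partial\alpha\cap s}\eta(x)X(x).$$
Define $Y$ in the same way for $h_\beta$. The first sum in \eqref{eq_polygon} is exactly the part of \eqref{eq_goldman} which involves $\rb$. Every other pairing in \eqref{eq_goldman} equals $(X,Y)$, by invariance. So it remains to prove
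$$-\sum_{\substack{x,y\text{ on}\\\text{different lifts}}}\eta(x)\eta(y)\sgn(x,y)=2\sum_v\varepsilon(v)+\sum_{\substack{x,y\text{ on}\\\text{the same lift}}}\eta(x)\eta(y)\sgn(x,y),$$
where $x\in\partial\alpha$ and $y\in\partial\beta$. Equivalently,
$$\sum_{x,y}\eta(x)\eta(y)\sgn(x,y)=-2\sum_v\varepsilon(v).$$
This says that the intersection number of two paths in a disc is the linking number of their ends. Indeed, the function $y\mapsto\sgn(x_0,y)-\sgn(x_1,y)$ is larger by $2$ on the left of the chord $x_0x_1$ than on its right, and a positive crossing takes $\beta$ from right to left. If $\alpha=\beta$, the left side vanishes by skew-symmetry and the right side is empty.
\end{proof}

Any two generators of $\mathcal{O}_S$ can be represented by an admissible pair, so the lemma has two consequences.

First, $\pi$ acts on $\mathcal{O}_S$ by Poisson automorphisms, since \eqref{eq_goldman} does not mention the point at which the circle was cut.

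Second, the action is \textit{local}: for all $F,H\in\mathcal{O}_S$, the bracket $\{\gamma F,H\}$ vanishes for all but finitely many $\gamma\in\pi$. By the Leibniz rule it is enough to see this for $f_\alpha$ and $h_\beta$. The union of an arc with the lifts containing its ends is compact. For all but finitely many $\gamma$, these compact sets for $\gamma\alpha$ and $\beta$ are disjoint, and then both sums in \eqref{eq_goldman} are empty.

\subsection{Marked surfaces and the generalized Goldman formula}

\begin{lemma}\label{lem_descent}
Let a group $\pi$ act locally on a Poisson algebra $\mathcal{O}$ by Poisson automorphisms. Let $\overline{\mathcal{O}}$ be the quotient of the commutative algebra $\mathcal{O}$ by the ideal generated by all $\gamma F-F$. Then
\begin{equation}\label{eq_sum}
\{\overline F,\overline H\}=\sum_{\gamma\in\pi}\overline{\{\gamma F,H\}}
\end{equation}
is a well-defined Poisson bracket on $\overline{\mathcal{O}}$.
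\end{lemma}

\begin{proof}
The operator $\delta_F=\sum_\gamma\{\gamma F,\cdot\}$ is a derivation of both the product and the bracket of $\mathcal{O}$. It commutes with $\pi$, so it preserves the ideal. Since $\{\gamma F,H\}=-\gamma\{\gamma^{-1}H,F\}$, we have $\overline{\delta_FH}=-\overline{\delta_HF}$. Hence \eqref{eq_sum} is a well-defined skew-symmetric biderivation. The Jacobi identity is the image in $\overline{\mathcal{O}}$ of
\[\delta_F\delta_HK=\sum_\gamma\big(\{\gamma\,\delta_FH,K\}+\{\gamma H,\delta_FK\}\big)=\delta_{\delta_FH}K+\delta_H\delta_FK.\qedhere\]
\end{proof}

The spectrum of $\overline{\mathcal{O}}_S$ consists of the families with $g_{st}g_{tu}=g_{su}$ and $g_{\gamma s,\gamma t}=g_{st}$. The morphisms of $\Pi_1(\Sigma,V)$ are the $\pi$-orbits in $S\times S$, so these families are the functors $\Pi_1(\Sigma,V)\to G$. By \eqref{eq_marked},
$$\overline{\mathcal{O}}_S=\C[\X(\bS)],$$
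and $f_\alpha$ is the class of $f_{\widetilde\alpha}$ for any lift $\widetilde\alpha$ of an arc $\alpha$.

\begin{definition}
The Poisson bracket of $\X(\bS)$ is the bracket \eqref{eq_sum} on $\overline{\mathcal{O}}_S$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm_goldman} when $\A\neq\emptyset$]
Let $\alpha$ and $\beta$ be arcs, with lifts $\widetilde\alpha$ and $\widetilde\beta$. Each crossing of $\alpha$ and $\beta$, and each pair of ends on a common boundary arc, lifts to the admissible pair $(\gamma\widetilde\alpha,\widetilde\beta)$ for exactly one $\gamma$. Summing Lemma \ref{lem_cover} over $\gamma$ gives \eqref{eq_goldman}.

If $\alpha$ is a loop, join $\A$ to it by a path $p$ in general position with respect to $\beta$. As $f$ is conjugation invariant, $f_\alpha=f_{p\alpha p^{-1}}$, and the vector $X$ takes the same value at corresponding points of $p$ and $p^{-1}$. The signs $\varepsilon$ and $\eta$ at such points are opposite. So the terms coming from $p$ and $p^{-1}$ cancel, and the formula for the arc $p\alpha p^{-1}$ is the formula for $\alpha$. The same argument applies to $\beta$.
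\end{proof}

Formula \eqref{eq_goldman} determines the bracket, which therefore depends only on the pairing and on the $\rb_a$.

Let $D_aF$ be the gradient of the action of $G_a$, defined by $(D_aF,\xi)=\dz F(e^{\lambda\xi}\cdot_a\rho)$. Then $D_af_\alpha=\sum_{x\in\partial\alpha\cap a}\eta(x)X(x)$, and so
\begin{equation}\label{eq_twist}
\{F,H\}=P(F,H)+\sum_{a\in\A}\rb_a(D_aF,D_aH),
\end{equation}
where $P$ is the biderivation given by \eqref{eq_goldman} with the $\rb_a$ deleted. This biderivation is $G^\A$-invariant. Indeed, acting by $k\in G_a$ replaces $f$ and $h$ by translates and conjugates all the vectors $X(x)$, $Y(y)$ on $a$ by the same element, while $\tau$ is $\Ad$-invariant.

\subsection{The case of unmarked surfaces}\label{sec_unmarked}

\begin{lemma}\label{lem_erase}
For $c\in\A$, the subalgebra $\C[\X(\bS\setminus c)]=\C[\X(\bS)]^{G_c}$ is closed under the bracket. If $c$ is not the only boundary arc, the induced bracket is that of $\bS\setminus c$.
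\end{lemma}

\begin{proof}
For $G_c$-invariant $F$ and $H$, the term $a=c$ of \eqref{eq_twist} vanishes and the other terms are $G_c$-invariant. If there are other boundary arcs, the subalgebra is generated by functions of arcs with no end on $c$. For these, \eqref{eq_goldman} is the same in $\bS$ and in $\bS\setminus c$.
\end{proof}

\textit{Surfaces with boundary.} Suppose $\A=\emptyset$ and $\partial\Sigma\neq\emptyset$. Add a boundary arc $c$, and give $\C[\X(\bS)]$ the bracket induced through \eqref{eq_erase}. It does not depend on the orientation of $c$, since $D_c=0$ on invariants. Nor does it depend on $c$. Shrinking $c$ does not change \eqref{eq_goldman}, so two choices $c$ and $c'$ may be assumed disjoint, and then by Lemma \ref{lem_erase} both brackets are induced from $(\Sigma,\{c,c'\})$. Formula \eqref{eq_goldman} for loops is inherited from $(\Sigma,\{c\})$. The inclusion \eqref{eq_erase} is now Poisson in all cases.

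\textit{Closed surfaces.} Remove an open disc from $\Sigma$ and put a boundary arc $c=[y_0,y_1]$ on the new boundary circle. Let $\mathcal{O}$ be the Poisson algebra of the resulting marked surface. Let $\mu$ be an arc from $y_0$ to $y_1$ running parallel to the rest of the circle, and let $J\subset\mathcal{O}$ be the ideal generated by the functions $h_\mu-h(e)$. Then $\mathcal{O}/J=\C[\Hom(\pi_1(\Sigma),G)]$. Since $G$ is reductive,
$$\C[\X(\bS)]=(\mathcal{O}/J)^G=\mathcal{O}^G/J^G.$$
Given an arc $\alpha$ with ends in the interior of $c$, we can take $\mu$ disjoint from $\alpha$. For $F=f_\alpha$, formula \eqref{eq_goldman} then reads
$$\{F,h_\mu\}=(\rb_c-\tau)\big(D_cF,Y(y_0)\big)-(\rb_c+\tau)\big(D_cF,Y(y_1)\big).$$
Both sides are derivations in $F$, so this holds for every $F\in\mathcal{O}$. In particular, invariant functions commute with all the $h_\mu$. Hence $\{\mathcal{O}^G,J\}\subset J$, and $J^G$ is a Poisson ideal of $\mathcal{O}^G$.

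We give $\C[\X(\bS)]$ the quotient bracket. Any two discs are related by an isotopy of $\Sigma$, which acts trivially on $\X(\bS)$, so the bracket does not depend on the disc. Choosing the disc away from two given loops proves \eqref{eq_goldman} for them.

Theorem \ref{thm_goldman} is now proved in all cases. For $\A=\emptyset$ it is Goldman's formula \cite{Go}. For abelian $G$ we have $\rb=0$, so $\ori$ plays no role. This completes (1) and (2) of Theorem \ref{thm_main}.

\section{Fusion and triangular decompositions}\label{sec_fusion}

Unmarked components are not affected by fusion or gluing, so we assume there are none. Let $c$ be the free side of the triangle in $\bS_{a\circledast b}$. Collapsing the triangle and all the boundary arcs of $\bS_{a\circledast b}$ to a point gives the space $\Sigma/\A$. By Proposition \ref{prop_model}, $\X(\bS_{a\circledast b})=\X(\bS)$ as varieties, and $G_c$ acts as the diagonal of $G_a\times G_b$. We mark the brackets of $\bS_{a\circledast b}$ with the symbol $\circledast$.

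\begin{lemma}\label{lem_fusion}
We have $D_c=D_a+D_b$ and
\begin{equation}\label{eq_qfusion}
P^\circledast(F,H)=P(F,H)+(D_aF,D_bH)-(D_bF,D_aH).
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds because $G_c$ acts diagonally. It suffices to prove the second for $F=f_\alpha$ and $H=h_\beta$. The identification prolongs the ends on $a$ and $b$ across the triangle to $c$, along disjoint segments. By convention those from $a$ come first on $c$; the opposite convention gives $\bS_{b\circledast a}$. No crossing is created, and the order among the ends from $a$, or among those from $b$, is unchanged. Taking $\rho$ trivial on the triangle, the vectors $X$ and $Y$ are unchanged too. The only new terms in \eqref{eq_goldman} are the pairs $(x,y)\in a\times b$, with $\sgn(x,y)=1$, and the pairs $(x,y)\in b\times a$, with $\sgn(x,y)=-1$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm_main} (5)]
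Let $r=r_a=r_b=r_c$. Combining Lemma \ref{lem_fusion} with \eqref{eq_twist} gives
\begin{equation}\label{eq_fusion}
\{F,H\}^\circledast=\{F,H\}+r(D_aF,D_bH)-r(D_aH,D_bF).
\end{equation}
This bracket, with the diagonal action, is the definition of the Alekseev--Malkin fusion. Both signs are covered; the formula of \cite[Definition 6.2]{K} is the case $r=r^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (4)]
By Subsection \ref{sec_gluing}, it remains to show that $i_{a\#b}$ is Poisson. Erasing $c$ turns the triangle into a band from $a$ to $b$. So $\bS_{a\circledast b}\setminus c$ is $\bS_{a\#b}$ with a thickened seam, and the inclusion \eqref{eq_erase} is $i_{a\#b}$. The bracket of $\bS_{a\#b}$ is therefore the restriction of $\{\cdot,\cdot\}^\circledast$ to the $G_c$-invariant functions.

On such functions $D_c=0$ and $D_b=-D_a$, so \eqref{eq_qfusion} gives $P^\circledast=P$. By \eqref{eq_twist},
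$$\{F,H\}-\{F,H\}^\circledast=(\rb_a+\rb_b)(D_aF,D_aH).$$
Gluing reverses the boundary orientation, so the orientations of $a$ and $b$ agree on the seam exactly when $\ori(a)=-\ori(b)$. In that case $\rb_a+\rb_b=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_triang}]
Glue the inner edges one at a time. The composite of the embeddings is Poisson. By Proposition \ref{prop_gluing}, its image consists of the functions invariant under the diagonal groups of all the inner edges. These actions commute, so the substitution used in that proposition identifies the image with the kernel of $\Delta^L-\sigma\circ\Delta^R$.
\end{proof}

\appendix

\section{Comparison with the Fock--Rosly bracket}\label{app_FR}

Let $\Sigma$ be connected and $\A\neq\emptyset$. A \textit{skeleton} is a set $E$ of disjoint embedded arcs such that $\Sigma$ retracts by deformation onto their union with $\A$. One exists: $\Sigma$ is built from a collar of $\A$ by attaching $1$-handles, and we can take their cores. Collapsing each boundary arc to a vertex turns a skeleton into a graph whose half-edges are linearly ordered at each vertex, that is, a ciliated graph. By \eqref{eq_marked}, $\X(\bS)=G^E$.

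For an end $x$ of $\alpha\in E$, put $D_x=L_\alpha$ if $x$ is initial and $D_x=-R_\alpha$ if $x$ is final, so that $D_xf_\alpha=\eta(x)X(x)$. Any two edges, equal or not, form an admissible pair without crossings. By \eqref{eq_goldman} and the Leibniz rule,
\begin{equation}\label{eq_FR}
\{F,H\}=\sum_{a\in\A}\Big(\sum_{x<y\text{ on }a}\big(r_a(D_xF,D_yH)-r_a(D_xH,D_yF)\big)+\sum_{x\text{ on }a}\rb_a(D_xF,D_xH)\Big).
\end{equation}
This is the formula by which Fock and Rosly define their bracket, with the $r$-matrix $r_a$ at the vertex $a$ (see \cite{FR} or \cite[Appendix B]{K}). This completes Theorem \ref{thm_main} (3).

\section{Comparison with the spaces of Alekseev, Kosmann-Schwarzbach, Malkin and Meinrenken}

Give all boundary arcs the same sign, and write $r=r_a$ and $r_{21}=\sigma(r)$. For a matrix $N$ in a representation of $G$, write $N_1=N\otimes1$ and $N_2=1\otimes N$.

The annulus with one boundary arc has a skeleton with one edge, which we direct from its lower end to its higher end. For its holonomy $N$, formula \eqref{eq_FR} and the equality $\tau N_1N_2=N_1N_2\tau$ give
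$$\{N_1,N_2\}=rN_1N_2-N_1N_2r_{21}-N_2rN_1+N_1r_{21}N_2 .$$
This is the Semenov-Tian-Shansky Poisson variety $G^{STS}$.

The annulus with one boundary arc on each boundary circle has a skeleton with two edges from the first arc to the second, whose ends come in the same order on both. For their holonomies $M$ and $N$, formula \eqref{eq_FR} gives
$$\{M_1,N_2\}=rM_1N_2+M_1N_2r,\qquad\{M_1,M_2\}=\rb_aM_1M_2+M_1M_2\rb_a,$$
and the second formula also holds for $N$. This is the Heisenberg double $D_+(G)$ of \cite{AM1}. Fusing the two boundary arcs gives the one-holed torus, whose variety is the fusion $D_+(G)^\circledast$ by \eqref{eq_fusion}.

Fusing two disjoint surfaces gives their boundary connected sum. So the surface $\bS$ of genus $g$ with $n+1$ boundary circles and one boundary arc is the fusion of $g$ one-holed tori and $n$ annuli. By \eqref{eq_fusion},
\begin{equation}\label{eq_AKM}
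\X(\bS)\cong\big(D_+(G)^\circledast\big)^{\circledast g}\circledast\big(G^{STS}\big)^{\circledast n}.
\end{equation}
This is the moduli space of \cite{AM1, AM2, AKM} in its Poisson form, as in \cite[Appendix C]{K}. Its quasi-Poisson form is obtained by using $P$ and \eqref{eq_qfusion} throughout. This completes Theorem \ref{thm_main} (5).

\section{Comparison with the quasi-Poisson structure of Li-Bland--\v{S}evera and Nie}

Let $\nu$ denote the infinitesimal action of $\g^\A$ on $\X(\bS)$. The quasi-Poisson bivector of \cite{LBS, Ni} attached to an invariant symmetric tensor $\sum s^{ij}e_i\otimes e_j$ is built by three rules. It is zero for the bigon. It is additive under disjoint unions. Under fusion one subtracts $\frac12\sum s^{ij}\nu(e_i^b)\wedge\nu(e_j^a)$, where $b$ precedes $a$ in the counterclockwise direction. These rules determine it, because a marked surface is obtained by fusing one bigon for each edge of a skeleton. (The only exception is the disc with one boundary arc, whose variety is a point.)

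The bivector $P$ obeys the three rules with $s=2\tau$. It vanishes for the bigon by \eqref{eq_goldman}, applied to the pair $(\alpha,\alpha)$ where $\alpha$ joins the two sides. It is additive by definition. The fusion rule is \eqref{eq_qfusion}. Hence $P$ is the bivector of \cite{LBS, Ni}, and \eqref{eq_twist} says that the Poisson bivector of $\X(\bS)$ is its twist
$$P+\nu\Big(\sum_{a\in\A}\rb_a\Big).$$

It remains to see that the action of $G^\A$ is Poisson, where $G^\A$ has the Poisson--Lie bracket $\sum_a\big(\rb_a(L_af,L_ah)-\rb_a(R_af,R_ah)\big)$. Put $\widehat F(k,\rho)=F(k\cdot\rho)$. Then $L_a\widehat F=\widehat{D_aF}$ and $R_a\widehat F=D_a\widehat F$. In the product bracket on $G^\A\times\X(\bS)$, the terms in $R_a$ therefore cancel the terms in $D_a$ coming from \eqref{eq_twist}. Since $P$ is invariant, we are left with
$$\{\widehat F,\widehat H\}=\widehat{P(F,H)}+\sum_a\rb_a\big(\widehat{D_aF},\widehat{D_aH}\big)=\widehat{\{F,H\}}.$$
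This proves (6) and completes the proof of Theorem \ref{thm_main}.

\end{document}
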